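\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\calclayout

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L_0}
\newcommand{\La}{\Lambda}
\newcommand{\bd}{\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\spinp}{spin$^{+}$}
\newcommand{\nr}[1]{\medskip\noindent(\textbf{#1}).}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wh}{Wh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

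\title[The $s$-cobordism classification of spin$^+$ $4$-manifolds]
{A short proof of the $s$-cobordism classification of spin$^+$ $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of the Hambleton--Hildum classification, up to
$s$-cobordism after $b_3(\pi)$ stabilizations, of closed \spinp\ topological
$4$-manifolds whose fundamental group $\pi$ has cohomological dimension $\leq 3$
and satisfies certain assembly conditions. Obstruction theory and classical
surgery replace the bordism calculations and modified surgery. We obtain the
original bound $b_3(\pi)$, without the stable range condition that was later
added to repair the published argument.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Freedman \cite{F}, a closed, simply connected, spin $4$-manifold
is determined up to homeomorphism by its intersection form. When
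$\pi=\pi_1(M)$ is non-trivial, the natural substitute for this form is the
\emph{quadratic $2$-type}
$$Q(M)=[\pi_1(M),\pi_2(M),k_M,s_M]$$
of \cite{HK}. Here $k_M$ is the first $k$-invariant, and $s_M$ is the
intersection form with values in $\La=\bZ[\pi]$. Hambleton, Kreck and Teichner
\cite{HKT} obtained an $s$-cobordism classification for geometrically
$2$-dimensional groups, and Hambleton and Hildum \cite{HH} went on to groups of
cohomological dimension three.

This paper gives a short proof of their main result \cite[Theorem 11.2]{HH}.
Put $M_r=M\,\#\,r(S^2\times S^2)$, and let $b_3(\pi)$ be the least number of
generators of the $\La$-module $H^3(\pi;\La)$.

\begin{thma}
Suppose that $\pi$ is finitely presented, has $\cd\pi\leq 3$, and satisfies
\textup{(W-AA)}. Let $M$ and $N$ be closed, oriented, \spinp, topological
$4$-manifolds with fundamental group $\pi$, and let $r\geq b_3(\pi)$. Then every
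isometry $Q(M)\cong Q(N)$ is stably realized by an $s$-cobordism between $M_r$
and $N_r$.
\end{thma}

The \spinp\ condition is recalled in Definition \ref{def:spinp}, and Theorem
\ref{thm:main} is the precise form of the statement. A right-angled Artin group
whose graph has no $4$-cliques satisfies the hypotheses by \cite{BL}, and its
Salvetti complex shows that $b_3(\pi)$ is at most the number of $3$-cliques.
Thus \cite[Theorem A]{HH} is a special case.

The argument in \cite{HH} computes the spin bordism of a reduced $2$-type and
then applies Kreck's modified surgery. As Kasprowski observed, its last step has
a gap (see \cite[\S 3]{H}). The map $H_3(M;\bZ/2)\to H_3(\pi;\bZ/2)$ is zero, so
normal maps to $M\times I$ need not realize the required elements of
$L_5(\La)$. Hambleton \cite{H} repaired the argument by imposing a further
stable range condition on $r$. Our second result shows that this step needs no
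stabilization.

\begin{thmb}
Let $f\colon M\to N$ be an orientation-preserving homotopy equivalence of closed,
spin, topological $4$-manifolds. Suppose that $\pi_1(N)$ satisfies
\textup{(W-AA)} and that $\pi_2(N)$ is finitely generated over $\La$. Then there
is an $s$-cobordism between $M$ and $N$ inducing $f_*$ on $\pi_1$ and $\pi_2$.
\end{thmb}

We use the following terminology. Manifolds are connected and based unless they
arise as boundaries.

\begin{definition}
An \emph{isometry} $(\alpha,\beta)\colon Q(M)\to Q(N)$ consists of an
isomorphism $\alpha$ of fundamental groups and an $\alpha$-equivariant
isomorphism $\beta\colon\pi_2(M)\to\pi_2(N)$ preserving the $k$-invariants and
the forms. (A further compatibility is required in \cite{HH}; we will not need
it.)
\end{definition}

\begin{definition}[\cite{HKT}]
Let $\bL$ be the connective surgery spectrum with $0$-th space $G/TOP$. The
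conditions (W-AA) on $\pi$ are that $\wh(\pi)=0$, and that the assembly map
$A_n\colon H_n(\pi;\bL)\to L_n(\La)$ is injective for $n=4$ and surjective for
$n=5$.
\end{definition}

\begin{remark}\label{rem:realized}
The phrase ``stably realized'' is not defined in \cite{HH}. The $s$-cobordism of
\cite[\S 11]{HH} is a bordism over a reduced $2$-type, whose second homotopy
group is the quotient of $\pi_2(N_r)$ by a totally isotropic submodule. It
realizes $(\alpha,\beta)$ in the sense of \cite[Theorem 2.6]{HKT}: it induces
$\alpha$ on $\pi_1$, and agrees with $\beta\oplus\id$ in this quotient. This is
what we prove, with the same quotient. The stronger assertion, that the
$s$-cobordism induces $\beta\oplus\id$ itself, is \emph{false} in general. The
Appendix, which is not used in the proofs, gives a counterexample.
\end{remark}

The paper is organized as follows. Section \ref{sec:dual} derives the properties
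of the dual form on $\pi_2(M)^*$ from a single split exact sequence. Section
\ref{sec:stab} shows that $\pi_2(M_r)$ has a totally isotropic submodule with
projective quotient. In Section \ref{sec:homotopy} we use this submodule to match
fundamental classes, and so obtain a homotopy equivalence $M_r\simeq N_r$.
Section \ref{sec:surgery} proves Theorem B by surgery over the complement in
$N\times I$ of spheres generating $\pi_2(N)$. Theorem A follows in Section
\ref{sec:main}. Beyond standard algebraic topology, we quote only classical
surgery, Freedman's simply connected results, and Theorem \ref{thm:HK}, which
holds for every fundamental group.

Several ideas are borrowed. The dual form and the isotropic submodule are due to
Hambleton and Hildum \cite[\S\S 6, 11]{HH}, although we prove everything we need
about them. Fundamental classes are detected by cap products in
\cite[\S 5]{HKT}, and Hillman \cite{Hi} studies how self-equivalences of the
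$2$-type move them when $\cd\pi=2$; see also \cite{HKPR}. The use of $A_4$ to
control normal invariants follows \cite{D,KT}. Versions of Theorem B appear in
\cite{KL} for certain $4$-dimensional groups, and in \cite[Theorem A]{H} after
stabilization.

\section{The dual intersection form}\label{sec:dual}

In Sections \ref{sec:dual}--\ref{sec:homotopy} we assume that $\pi$ is finitely
presented with $\cd\pi\leq 3$, hence torsion-free. We also assume that
$b_3(\pi)$ is finite, since otherwise Theorem A is vacuous.

Modules are right $\La$-modules. Tensor products are taken over $\bZ$ with the
diagonal action, and $G_\pi$ denotes the coinvariants of $G$. The dual
$G^*=\Hom_\La(G,\La)$ is a module via $(u\lambda)(a)=\bar\lambda\,u(a)$. Forms
are linear in the second variable, and $\ad s(a)=s(a,-)$. We write $u(a)$ for
the value of a degree two cohomology class $u$ on $a\in\pi_2$, so that
$s_M(u\cap[M],a)=u(a)$.

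For a connected CW complex $X$ with fundamental group $\pi$, let $C_*$ be the
cellular chain complex of its universal cover, and put
$W(X)=\coker(C_3\to C_2)$. Then $\pi_2(X)=\ker(W(X)\to C_1)$, and for every
module $G$ we have
\begin{equation}\label{eq:W}
\begin{split}
H^2(X;G)&=\coker\big(\Hom_\La(C_1,G)\to\Hom_\La(W(X),G)\big),\\
H_2(X;G)&=\ker\big((G\otimes W(X))_\pi\to(G\otimes C_1)_\pi\big).
\end{split}
\end{equation}

Let $M$ be a closed, oriented $4$-manifold with fundamental group $\pi$. We
compute with a finite $4$-complex homotopy equivalent to $M$. Let
$Z_2\subset C_2$ be its cycles and $Z^2\subset C^2=C_2^*$ its cocycles.

\begin{lemma}\label{lem:fg}
The modules $Z_2$ and $Z^2$ are finitely generated and projective.
\end{lemma}

\begin{proof}
The sequences
\begin{gather*}
0\to Z_2\to C_2\to C_1\to C_0\to\bZ\to 0,\\
0\to Z^2\to C^2\to C^3\to C^4\to\bZ\to 0
\end{gather*}
are exact, the second by Poincar\'e duality. As $\cd\pi\leq3$, both modules are
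projective. By Schanuel's lemma it remains to show that $Z_2$ is finitely
generated. This is clear if there is a finite $K(\pi,1)$.

In general, $Z_2^*$ is countable, because $\coker(C^2\to Z_2^*)=H^3(\pi;\La)$ is
finitely generated. Let $f_1,f_2,\dots$ be the non-zero functionals of a dual
basis for $Z_2$, and suppose that there are infinitely many. Each element of
$Z_2$ is killed by almost all of them. After passing to a subsequence, we can
therefore find $y_n\in Z_2$ with $f_n(y_n)\neq0$ and $f_m(y_n)=0$ for $m>n$. The
sums $\sum_{n\in I}f_n$, for $I\subset\mathbb N$, are then uncountably many
distinct functionals. This contradiction shows that the dual basis is finite.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $L=L_M=\pi_2(M)^*$.
\begin{enumerate}[\upshape(i)]
\item The module $L$ is finitely generated and projective, and the cokernel of
$\ad s_M\colon\pi_2(M)\to L$ is $H^3(\pi;\La)$.
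\item The map $(\ad s_M)^*\colon L^*\to L$ is an isomorphism.
\item The push-out $Y$ of $W(M)\hookleftarrow\pi_2(M)\xrightarrow{\ad s_M}L$ is
finitely generated and projective.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\pi_2(M)=\coker(C_3\to Z_2)$, we have $L=\ker(Z_2^*\to C^3)$. The image
of $Z_2^*$ in $C^3$ consists of cocycles, and $H^3(M;\La)=0$, so it equals the
image of $C^2$. Hence the restriction maps give an exact sequence
\begin{equation}\label{eq:split}
0\to Z^2\to C^2\oplus L\to Z_2^*\to 0 .
\end{equation}
By Lemma \ref{lem:fg} it splits, and $L$ is finitely generated and projective.
Moreover,
$$\coker(Z^2\to L)\cong\coker(C^2\to Z_2^*)=H^3(\pi;\La).$$
This proves (i), because Poincar\'e duality identifies $\ad s_M$ with the
evaluation map $H^2(M;\La)\to L$.

The dual of \eqref{eq:split} exhibits $(Z^2)^*$ as the push-out of
$C_2\hookleftarrow Z_2\to L^*$, or equivalently of
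$W(M)\hookleftarrow\pi_2(M)\to L^*$. The dual $(Z^2)^*\to C_1$ of the coboundary
is the boundary map on $C_2$ and is zero on $L^*$, so its kernel is $L^*$. But
this kernel is also $H^2(M;\La)^*$, which proves (ii). Since $s_M$ is hermitian,
the isomorphism in (ii) turns the natural map $\pi_2(M)\to L^*$ into $\ad s_M$.
Therefore $Y\cong(Z^2)^*$.
\end{proof}

By (ii) there is a unique sesquilinear form $h_M$ on $L$ such that
\begin{equation}\label{eq:h}
h_M(\ad s_M(a),\ad s_M(b))=s_M(a,b),
\end{equation}
namely the form whose adjoint is the inverse of $(\ad s_M)^*$. By uniqueness it
is hermitian.

\begin{definition}[\cite{HH}]\label{def:spinp}
A spin manifold $M$ is \emph{\spinp} if, for each $x\in L$, the coefficient of
$1\in\pi$ in $h_M(x,x)$ is even.
\end{definition}

\section{Stabilization and isotropic submodules}\label{sec:stab}

By a \emph{$2$-type} we mean a connected CW complex $B$ with finite
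$2$-skeleton, fundamental group $\pi$, and $\pi_i(B)=0$ for $i\geq3$.

\begin{definition}
A submodule $J\subset\pi_2(B)$ is \emph{admissible} if both $\pi_2(B)/J$ and
$W(B)/J$ are finitely generated and projective.
\end{definition}

Let $M$ be \spinp, let $r\geq b_3(\pi)$, and put $F=\La^r$. By Proposition
\ref{prop:dual}(i) there is a map $\phi\colon F\to L$ such that
$\ad s_M+\phi\colon\pi_2(M)\oplus F\to L$ is onto. The pull-back of $h_M$ to the
free module $F$ is even, and $\pi$ has no elements of order two, so
$$h_M(\phi x,\phi x')=\lambda(x,x')+\overline{\lambda(x',x)}$$
for some sesquilinear form $\lambda$ on $F$. Define a surjection
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho_M\colon\pi_2(M_r)=\pi_2(M)\oplus F\oplus F^*\longrightarrow L\oplus F^*,\\
\rho_M(a,x,\xi)=\big(\ad s_M(a)+\phi x,\ \xi+\lambda(x,-)\big).
\end{gathered}
\end{equation}
We build the $2$-type $B$ of $M_r$ by attaching cells of dimension $\geq4$ to
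$M\vee\bigvee_{2r}S^2$.

\begin{proposition}\label{prop:stab}
The submodule $J=\ker\rho_M$ of $\pi_2(B)$ is admissible, and $s_{M_r}$ vanishes
on $J\times J$.
\end{proposition}

\begin{proof}
The map $\rho_M$ extends to $W(B)=W(M)\oplus F\oplus F^*\to Y\oplus F^*$. Since
$W(M)/\pi_2(M)\cong Y/L$, the extension is onto and has the same kernel. So $J$
is admissible by Proposition \ref{prop:dual}. By \eqref{eq:h}, the intersection
number of two elements $(a,x,\xi)$ and $(a',x',\xi')$ of $J$ is
\[
s_M(a,a')+\xi(x')+\overline{\xi'(x)}
=h_M(\phi x,\phi x')-\lambda(x,x')-\overline{\lambda(x',x)}=0.\qedhere
\]
\end{proof}

\section{Fundamental classes in the $2$-type}\label{sec:homotopy}

Our homotopy equivalence will come from the following general criterion.

\begin{theorem}[{\cite[Theorem 1.1]{HK}, \cite[Corollary 3.2]{BB}}]\label{thm:HK}
Let $g\colon M\to B$ and $d\colon N\to B$ be $3$-connected maps from closed,
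oriented $4$-manifolds to a $2$-type. If $g_*[M]=d_*[N]$ in $H_4(B;\bZ)$, then
some orientation-preserving homotopy equivalence $M\to N$ induces $d_*^{-1}g_*$
on $\pi_1$ and $\pi_2$.
\end{theorem}

Recall that Whitehead's group $\Gamma(G)=H_4(K(G,2))$ is generated by the classes
$\gamma(a)=a_*[\mathbb{CP}^2]$, where $a\in G$ is regarded as a map
$\mathbb{CP}^\infty\to K(G,2)$. The bracket
$[a,b]=\gamma(a+b)-\gamma(a)-\gamma(b)$ is bilinear, and $[a,a]=2\gamma(a)$. For
$a,b\in\pi_2(B)$ we use the same symbols for the images of these classes in
$H_4(B)$. If $u\in H^2(B;\La)$, then
\begin{equation}\label{eq:cap}
u\cap\gamma(a)=a\,\overline{u(a)},\qquad
u\cap[a,b]=a\,\overline{u(b)}+b\,\overline{u(a)}.
\end{equation}

Let $J\subset\pi_2(B)$ be admissible. Attach cells of dimension $\geq3$ to obtain
a map of $2$-types $p\colon B\to P$ with $\pi_2(P)=\pi_2(B)/J$ and
$W(P)=W(B)/J$. By \eqref{eq:W}, the map $p^*$ identifies $H^2(P;\La)$ with
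$$J^\circ=\{u\in H^2(B;\La): u(J)=0\}.$$

\begin{lemma}\label{lem:detect}
Let $J$ be admissible.
\begin{enumerate}[\upshape(i)]
\item The cap product gives an isomorphism $H_2(P;J)\cong\Hom_\La(J^\circ,J)$.
\item If $z\in H_4(B)$ and $u\cap z=0$ for all $u\in J^\circ$, then $z$ lies in
the image of $\Gamma(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finitely generated projective module $V$, and any $G$, we have
$(G\otimes V)_\pi=\Hom_\La(V^*,G)$. Taking $V=W(P)$ and $V=C_1$ in \eqref{eq:W}
gives (i).

For (ii), we first show that $p_*z=0$. Put $R=\pi_2(P)$. Since $H_4(\pi)=0$ and
$H_2(\pi;R)=0$, the spectral sequence of the universal cover $K(R,2)$ shows that
$\Gamma(R)_\pi\to H_4(P)$ is onto. By \eqref{eq:cap}, the cap products with a
class from $\Gamma(R)_\pi$ are recorded by its image under
$$\Gamma(R)_\pi\to(R\otimes R)_\pi\to(R\otimes W(P))_\pi=\Hom_\La(W(P)^*,R),$$
where $\gamma(a)\mapsto a\otimes a$. The second map is injective because $R$ is
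projective. To see that the first is injective we may assume that $R$ is free.
Then the inclusion $\Gamma(R)\subset R\otimes R$ splits, because its cokernel
$\wedge^2R$ is $\La$-free when $\pi$ has no elements of order two. Hence
$p_*z=0$.

Now consider the Serre spectral sequence of $K(J,2)\to B\to P$. The fibre has no
homology in degrees $1$ and $3$, so $z$ has filtration at most two. Let
$\zeta\in E^2_{2,2}=H_2(P;J)$ represent it. The spectral sequence is a module
over the cohomology of the base, so $u\cap\zeta=u\cap z=0$ in
$J\subset H_2(B;\La)$ for all $u\in J^\circ$. By (i) we have $\zeta=0$, and so
$z$ comes from the fibre.
\end{proof}

We will alter maps in the usual way. Suppose that $g\colon M\to B$ is an
isomorphism on $\pi_1$, and that $\theta\in H^2(M;G)$ for a submodule
$G\subset\pi_2(B)$. Change $g$ on the $2$-cells by a cocycle representing
$\theta$. The result extends to a map $g+\theta\colon M\to B$, and the induced
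map $W(M)\to W(B)$ changes by this cocycle. Hence
$$(g+\theta)_*(a)=g_*(a)+\theta(a),\qquad (g+\theta)^*u=g^*u+(u|_G)_*\theta$$
for $a\in\pi_2(M)$ and $u\in H^2(B;\La)$. If a map of $2$-types $q$ kills $G$,
then $q\circ(g+\theta)\simeq q\circ g$.

\begin{proposition}\label{prop:homotopy}
Let $g\colon M\to B$ and $d\colon N\to B$ be $3$-connected maps from closed spin
$4$-manifolds, inducing the same intersection form $s$ on $\pi_2(B)$. Let $J$ be
an admissible submodule with $s(J,J)=0$. Then there is an orientation-preserving
homotopy equivalence $f\colon M\to N$ such that $d_*f_*=g_*$ on $\pi_1$, and
$d_*f_*\equiv g_*$ modulo $J$ on $\pi_2$.
\end{proposition}

\begin{proof}
Identify $\pi_2(M)$ and $\pi_2(N)$ with $\pi_2(B)$. We will change $g$ and $d$ to
$3$-connected maps which induce the same maps on $\pi_1$, induce the identity on
$\pi_2(B)/J$, and give the same fundamental class. Theorem \ref{thm:HK} then
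applies.

\nr{1} \emph{Matching the cap products.}
Put $D_Mu=u\cap g_*[M]$ and $D_Nu=u\cap d_*[N]$. These are isomorphisms
$H^2(B;\La)\to\pi_2(B)$, and
$$s(D_Mu,a)=u(a)=s(D_Nu,a).$$
Thus both carry $J^\circ$ onto $J^\perp$, and $D_N-D_M$ takes values in the
radical of $s$. The radical lies in $J$: if $a\notin J$, then $u(a)\neq0$ for
some $u\in J^\circ$, since $W(B)/J$ is projective.

By Lemma \ref{lem:detect}(i) there is a class $\zeta\in H_2(P;J)$ with
$u\cap\zeta=D_Nu-D_Mu$ for all $u\in J^\circ$. Since $pg$ is $2$-connected, we can
write $\zeta=(pg)_*(\theta\cap[M])$ with $\theta\in H^2(M;J)$. Let
$g'=g+\theta$. For $u\in J^\circ$ we have $g'^*u=g^*u$, and
$\theta(D_Mu)=u\cap\zeta$ by commutativity of the cup product. Therefore
$$u\cap g'_*[M]=g'_*(D_Mu)=D_Mu+\theta(D_Mu)=D_Nu .$$
In particular $g'_*$ maps $J^\perp$ isomorphically onto itself. It is the
identity modulo $J\subset J^\perp$, so $g'$ is $3$-connected. By Lemma
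\ref{lem:detect}(ii), the class $z=g'_*[M]-d_*[N]$ lies in the image of
$\Gamma(J)$.

\nr{2} \emph{The class $z$ is a sum of brackets.}
Modulo brackets of elements of $J$, the map $\gamma\colon J\to H_4(B)$ is additive
and factors through $(J/2J)_\pi$. So $z\equiv\gamma(a)$ for some $a\in J$. If $a$
were non-zero in $(J/2J)_\pi$, some $\La$-map $J\to\bZ/2$ would be non-zero on
$a$. It would extend to $W(B)$, of which $J$ is a summand, and define a class
$v\in H^2(B;\bZ/2)$ with $\langle v^2,z\rangle=v(a)^2=1$. This contradicts the Wu
formula, because $M$ and $N$ are spin. Hence
$$z=\sum_{j=1}^k[a_j,b_j],\qquad a_j,b_j\in J.$$

\nr{3} \emph{Absorbing the brackets.}
Form a $2$-type $B^+$ by attaching cells of dimension $\geq4$ to
$B\vee\bigvee_kS^2$. Let $\iota_j\in\pi_2(B^+)$ be the new spheres, let
$t_j\in H^2(B^+;\La)$ be the dual classes, and let $q\colon B^+\to B$ be the
retraction killing the $\iota_j$. Then $J$ is admissible in $\pi_2(B^+)$, and its
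annihilator is generated by the $t_j$ and $q^*J^\circ$.

Let $u_j\in H^2(N;\La)$ be Poincar\'e dual to $a_j$, and put
$e=d+\sum\iota_ju_j\colon N\to B^+$. Then $qe\simeq d$ and $e^*t_j=u_j$, and
$e_*(a)=a+\sum\iota_j\,s(a_j,a)$ is the identity on $J^\perp$. Consider
$$z^+=e_*[N]-d_*[N]-\sum[a_j,\iota_j]\in H_4(B^+).$$
For $u\in J^\circ$, formula \eqref{eq:cap} gives
$$t_j\cap z^+=e_*(a_j)-a_j=0,\qquad q^*u\cap z^+=e_*(D_Nu)-D_Nu=0 .$$
By Lemma \ref{lem:detect}(ii), the class $z^+$ comes from $\Gamma(J)$, and hence
from $H_4(B)$. Since $q_*z^+=0$, it follows that $z^+=0$.

Finally, compose $e$ with the retraction $B^+\to B$ sending $\iota_j$ to $b_j$.
We obtain a map $d'\colon N\to B$ with
$$d'_*[N]=d_*[N]+\sum[a_j,b_j]=g'_*[M].$$
It induces $a\mapsto a+\sum b_j\,s(a_j,a)$, which is the identity on $J$ and on
$\pi_2(B)/J$. So $d'$ is $3$-connected, and $g'$ and $d'$ are the required maps.
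\end{proof}

\section{Surgery on the complement of $2$-spheres}\label{sec:surgery}

In this section there is no restriction on $\cd\pi$, and normal maps have degree
one. We use four standard facts. For the first three see \cite{W,KS} and
\cite[\S\S 16--18]{R}, together with \cite[Chap.~11]{FQ} in dimension four. The
last is simply connected surgery and classification
\cite[\S\S 10.1, 11.3]{FQ}.

\begin{enumerate}[(S1)]
\item Let $X$ be a compact, oriented $n$-manifold, $n=4$ or $5$, with
$\bd X=\bd_0X\sqcup\bd_1X$. Normal maps to $X$ which are the identity over
$\bd_0X$ are classified up to normal bordism by
$[X/\bd_0X,G/TOP]\cong H_n(X,\bd_1X;\bL)$. Restriction to $\bd_1X$ corresponds to
the boundary map, and restriction to a codimension zero submanifold corresponds
to collapsing its complement.
\item If $\bd_1X=\emptyset$ and $c\colon X\to K(\pi,1)$ is any map, then the
normal map with invariant $\xi$ has surgery obstruction $A_n(c_*\xi)$ in
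$L_n(\La)$.
\item For $5$-dimensional normal maps which are homotopy equivalences on the
boundary, the surgery obstruction is additive under gluing along boundary
components. It vanishes in $L_5(\bZ[\pi_1X])$ exactly when the map is normally
bordant, relative to the boundary, to a homotopy equivalence. Also $L_5(\bZ)=0$.
\item A normal map to $S=\#\,k(S^2\times S^2)$ from a manifold of signature zero
is normally bordant to a homotopy equivalence $S\to S$ inducing the identity on
$\pi_2(S)$.
\end{enumerate}

Let $N$ be as in Theorem B. Represent generators of $\pi_2(N)$ by $k$ disjoint
embedded $2$-spheres in $N\times(0,1)$. This can be done by general position,
since $N$ is smoothable away from a point \cite[\S 8.2]{FQ}. The normal bundles
are trivial because $N$ is spin. Join the tubular neighbourhoods along arcs to
obtain $U=\natural\,k(S^2\times D^3)$, and put
$$X=(N\times I)\setminus\operatorname{int}U,\qquad S=\bd U=\#\,k(S^2\times S^2).$$
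We recover $N\times I$ from $X$ by attaching $3$-handles along the meridians
$\mathrm{pt}\times S^2\subset S$, and then a $5$-handle. In particular
$\pi_1(X)=\pi$.

The quotient $X/S=(N\times I)/U$ is homotopy equivalent to $N$ with $3$-cells
attached to kill $\pi_2(N)$. Its classifying map $c$ to $K(\pi,1)$ is therefore
$3$-connected. Since $\pi_i(\bL)=0$ for $i\leq1$, the map
\begin{equation}\label{eq:compare}
c_*\colon H_n(X,S;\bL)\to H_n(K(\pi,1),\mathrm{pt};\bL)
\end{equation}
is injective for $n=4$ and surjective for $n=5$. For $n=5$ its target is
$H_5(\pi;\bL)$, as $\pi_5(\bL)=0$. This surjectivity is what can fail for
$N\times I$ itself.

\begin{definition}
A normal map $V\to X$ is \emph{standard} if it is the identity over $N\times0$, a
homotopy equivalence over $N\times1$, and over $S$ a self-equivalence of $S$
inducing the identity on $\pi_2(S)$.
\end{definition}

If the first two conditions hold, then the part of $\bd V$ over $S$ has signature
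zero. By (S4) we can then achieve the third by attaching a normal bordism.

\begin{lemma}\label{lem:L5}
Every element of $L_5(\La)$ is the surgery obstruction of a standard normal map
which is the identity over $N\times1$.
\end{lemma}

\begin{proof}
By (W-AA) and \eqref{eq:compare}, the given element has the form $A_5(c_*\xi)$
with $\xi\in H_5(X,S;\bL)$. By (S1), we can represent $\xi$ by a standard normal
map $\Phi$ which is the identity over both ends. Double $\Phi$ along $S$ to get a
normal map to $X\cup_S-X$ which is the identity on the boundary.

Map $X\cup_S-X$ to $K(\pi,1)$ by $c$ on the first half and by the constant map on
the second. The normal invariant of the double then maps to $c_*\xi$, so its
surgery obstruction in $L_5(\La)$ is $A_5(c_*\xi)$ by (S2). By (S3) this
obstruction equals that of $\Phi$, since the contribution of the second half
factors through $L_5(\bZ)=0$.
\end{proof}

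\begin{proof}[The proof of Theorem B]
Let $\eta\in H_4(N\times1;\bL)$ be the normal invariant of $f$. Its surgery
obstruction is zero and $A_4$ is injective, so $\eta$ maps to zero in
$H_4(\pi;\bL)$. By \eqref{eq:compare} it also maps to zero in $H_4(X,S;\bL)$. The
exact sequence
$$H_5(X,S\sqcup (N\times1);\bL)\to H_4(N\times1;\bL)\to H_4(X,S;\bL)$$
and (S1) now give a standard normal map to $X$ which is $f$ over $N\times 1$.

Stack this map on top of one from Lemma \ref{lem:L5} with the opposite surgery
obstruction. By (S3), surgery relative to the boundary produces a homotopy
equivalence
$$\Psi\colon V\to X\cup_NX.$$
It restricts to $\id_N$ and $f$ on the two ends, and induces the identity on
$\pi_2$ of each of the two copies of $S$.

Glue two copies of $U$ to $V$ by the identity of $S$, obtaining a cobordism
$\widehat V$ between $N$ and $M$. The same operation turns $X\cup_NX$ into
$N\times[0,2]$. In both cases $\pi_1$ is unchanged, and $\pi_2$ is divided by the
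submodule generated by the meridians. These submodules correspond under $\Psi$.
We therefore get isomorphisms $\pi_i(\widehat V)\cong\pi_i(N)$, for $i=1,2$, whose
composites with the inclusions of $N$ and $M$ are $\id$ and $f_*$.

In particular both inclusions are $2$-connected. Thus
$H_i(\widehat V,N;\La)=0$ for $i\leq2$, and
$H_i(\widehat V,N;\La)\cong H^{5-i}(\widehat V,M;\La)=0$ for $i\geq3$. The same
holds with $M$ and $N$ exchanged. So $\widehat V$ is an $h$-cobordism, and it is
an $s$-cobordism because $\wh(\pi)=0$.
\end{proof}

\section{The classification for $\cd\pi\leq3$}\label{sec:main}

We can now state and prove Theorem A in its precise form.

\begin{theorem}\label{thm:main}
Let $\pi$, $M$, $N$ and $r$ be as in Theorem A, and let
$(\alpha,\beta)\colon Q(M)\to Q(N)$ be an isometry. Then there is an
$s$-cobordism between $M_r$ and $N_r$ which induces $\alpha$ on $\pi_1$, and an
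isometry $\beta'$ on $\pi_2$ such that
$$\rho_N\circ\beta'=\rho_N\circ(\beta\oplus\id).$$
\end{theorem}

Here $\rho_N$ is given by \eqref{eq:rho}, for any choice of $\phi$ and $\lambda$.
After identifying $L_N$ with $L_M$ by $\beta^*$, the maps $\rho_N$ and
$\rho_N\circ(\beta\oplus\id)$ are those induced by the reference maps
$\hat c_{N'}$ and $\hat c_{M'}$ of \cite[\S 11]{HH} (see Remark
\ref{rem:realized}).

\begin{proof}
Apply Proposition \ref{prop:stab} to $N$. We obtain a $3$-connected map
$d\colon N_r\to B$ and an admissible, totally isotropic submodule
$J=\ker\rho_N$. Since $(\alpha,\beta\oplus\id)$ preserves the $k$-invariants, it
is induced by a $3$-connected map $g\colon M_r\to B$. Proposition
\ref{prop:homotopy} gives a homotopy equivalence $M_r\to N_r$ inducing $\alpha$,
and inducing $\beta\oplus\id$ modulo $J$. The module $\pi_2(N_r)$ is finitely
generated by Lemma \ref{lem:fg}, so Theorem B supplies the $s$-cobordism.
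\end{proof}

\section{Appendix: an isometry with no exact realization}

The following example shows that $\rho_N$ cannot be removed from Theorem
\ref{thm:main}.

\begin{proposition}
There are $\pi$ and $M$ as in Theorem A, with $K(\pi,1)$ finite, and a
self-isometry $(\id,\beta)$ of $Q(M)$, such that for every $r$ no
orientation-preserving self-equivalence of $M_r$ induces $(\id,\beta\oplus\id)$.
\end{proposition}

\nr{1} \textbf{The group.}
Let $G$ be free on $x$ and $y$, with Cayley tree $\cT$, and let $\varphi$ be the
involution exchanging $x$ and $y$. Let the Klein bottle group $\Sigma$ act on $G$
through its orientation character $w\colon\Sigma\to\{1,\varphi\}$, and put
$\pi=G\rtimes\Sigma$. This group acts freely and cocompactly by isometries on the
CAT(0) complex $\cT\times\bR^2$. So it has a finite $3$-dimensional $K(\pi,1)$,
and satisfies (W-AA) by \cite{BL}. Moreover $H^2(\pi;\La)=0$, and
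$A=H^3(\pi;\La)$ is the free abelian group $H^1_c(\cT)$, with the action twisted
by $w$.

\nr{2} \textbf{The manifold.}
Let $K$ be the $2$-skeleton of $K(\pi,1)$, let $M$ be the boundary of a
$5$-dimensional spin thickening $V$ of $K$, and let $c\colon M\to K$ be the
projection. Put $J=H^2(K;\La)$, and let $C$ be the free module $\pi_2(K)^*$. There
are exact sequences
$$0\to J\to\pi_2(M)\to\pi_2(K)\to0,\qquad 0\to J\to C\to A\to0,$$
where $J$ embeds in $\pi_2(M)$ by $u\mapsto c^*u\cap[M]$. Thus $s_M(J,J)=0$.
Since $H^2(M;J)\to H^3(V,M;J)=\Hom_\La(J,J)$ is onto, some class
$\kappa\in H^2(M;J)$ evaluates as the identity on $J$.

Regard $C$ as a submodule of $L_M$. It maps onto $A=\coker(\ad s_M)$, so $C$ and
the image of $\ad s_M$ span $L_M$. For $\xi\in C$, the functional $h_M(\xi,-)$
vanishes on $J\subset C$, and hence on $C$ because $A^*=H_3(\pi;\La)=0$. As $s_M$
is even, it follows that $M$ is \spinp.

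\nr{3} \textbf{The isometry.}
Let $T$ exchange tensor factors. Identify $H^2(K;J)=(J\otimes J)_\pi$, so that
$$E:=H^2(\pi;J)=\ker\big((J\otimes J)_\pi\to(C\otimes C)_\pi\big).$$
In (4) and (5) we find $\omega=\sum a_j\otimes b_j\in(J\otimes J)_\pi$ with
\begin{equation}\label{eq:omega}
(1+T)\omega\in E,\qquad(1+T)\omega\notin(1+T)E .
\end{equation}
Define $\beta(a)=a+(c^*\omega)(a)=a+\sum b_j\,s_M(a_j,a)$. This is an
automorphism since $s_M(J,J)=0$. It preserves $k_M$ since $\beta-\id$ is
evaluation of a cohomology class, and it preserves $s_M$ since
$(1+T)\omega\in E$.

Suppose that an orientation-preserving self-equivalence $f$ of $M_r$ induces
$(\id,\beta\oplus\id)$. Pull all classes back to $M_r$. Then $f^*\kappa-\kappa$
and $c^*\omega$ agree on $\pi_2$, so $f^*\kappa=\kappa+c^*\omega'$ with
$\omega'-\omega\in E$. Evaluate cup squares on $[M_r]$, with values in
$(J\otimes J)_\pi$. Since $f$ has degree one and $K$ is $2$-dimensional,
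$$0=\langle\kappa\cup c^*\omega'+c^*\omega'\cup\kappa,[M_r]\rangle=(1+T)\omega'.$$
This contradicts \eqref{eq:omega}.

\nr{4} \textbf{Reduction to group homology.}
The exact sequence
$$0\to J\otimes J\to(J\otimes C)\oplus(C\otimes J)\to C\otimes C\to A\otimes A\to0$$
has free middle terms. It carries an involution, given by $-T$ on the first term
and by $T$ on the others. Hence $H_2(\pi;A\otimes A)\cong E$, with $T$
corresponding to $-T$.

Since $C\cong J\oplus A$ as free abelian groups, the elements negated by the
involution form an exact subsequence. It begins with the symmetric tensors
$\Gamma(J)$ and ends with the antisymmetric tensors $\Alt(A)$. So the image $E'$
of $H_2(\pi;\Alt(A))$ in $E$ consists of classes of symmetric tensors. Now
$\Gamma(J)/(1+T)(J\otimes J)=J/2J$ has finite coinvariants. Therefore a subgroup
of finite index in $E'$ lies in $(1+T)(J\otimes J)_\pi$. To obtain
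\eqref{eq:omega}, it is enough to show that $H_2(\pi;\Alt(A))$ has infinite image
in the cokernel of $1-T$ on $H_2(\pi;A\otimes A)$.

\nr{5} \textbf{Infinitely many classes.}
For $n\geq1$, let $\ell_n$ be the oriented line $x^n\langle y\rangle$ in $\cT$.
All the lines $\ell_n$ and $\varphi\ell_n$ are disjoint. Define
$$\lambda_n\colon A\otimes A\to\bZ,\qquad
\lambda_n(a\otimes b)=\sum_{g\in G}a(g\ell_n)\,b(g\varphi\ell_n).$$
The sum is finite because disjoint lines in a tree diverge. The map $\lambda_n$
is invariant under the index two subgroup $\pi^+=G\times\bZ^2$, and
$\lambda_n\circ(\varphi\otimes\varphi)=\lambda_n\circ T$. Let $\mu_n$ be the
composite
$$H_2(\pi;A\otimes A)\xrightarrow{\text{transfer}}H_2(\pi^+;A\otimes A)
\xrightarrow{\lambda_n}H_2(\pi^+;\bZ)\to H_2(\bZ^2;\bZ)=\bZ .$$
Transferred classes are invariant under $\pi/\pi^+$, which acts by $-1$ on
$H_2(\bZ^2;\bZ)$. Hence $\mu_nT=-\mu_n$, and $\mu_n$ is even on the image of
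$1-T$.

Let $a_m\in A$ be dual to one edge of $\ell_m$. Then $\Sigma$ acts by the sign
$w$ on $\tau_m=a_m\otimes\varphi a_m-\varphi a_m\otimes a_m$. So the twisted
fundamental class of the Klein bottle gives a class $\xi_m\in H_2(\pi;\Alt(A))$,
and
$$\mu_n(\xi_m)=\lambda_n(\tau_m)=\sum_{g\in G}\big(a_m(g\ell_n)\,a_m(\varphi(g)\ell_n)
-a_m(g\varphi\ell_n)\,a_m(\varphi(g)\varphi\ell_n)\big).$$
The terms for $g$ and $\varphi(g)$ are equal, and $\varphi$ fixes only $g=1$.
Thus $\mu_n(\xi_m)\equiv\delta_{mn}\pmod 2$, and the $\xi_m$ are distinct modulo
the image of $1-T$. This proves the proposition. \qed

\end{document}
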